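\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\fb}{\overline{\mathbb{F}}_q}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Codes with hierarchical locality at the\\ Tsfasman--Vl\u{a}du\c{t}--Zink bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Long codes with hierarchical locality (H-LRC codes) whose middle codes have length $\nu$ and rate $\kappa$ satisfy $R\le\kappa(1-\delta)$. Over every non-prime field $\ff_q$ we construct such codes with $R\ge\kappa(1-\delta-1/A_q)$ whenever $\nu$ divides $q-1$, $q$, or $q+1$. Here $A_q=\sqrt q-1$ if $q$ is a square, and $A_q$ is the constant of Bassa, Beelen, Garcia, and Stichtenoth otherwise. The middle codes are distance-optimal, and the hierarchy may have any number of levels. For ordinary locally recoverable codes the bound holds for every locality. With no divisibility assumption, the hierarchical bound holds up to an additive term $1/q$ once $q$ is large in terms of $\nu$. Finally, we prove an averaging bound for an arbitrary middle code of dimension $r\ge2$, which for some middle codes of rate at most $1/2$ replaces $1/A_q$ with $(1+o(1))/(rA_q)$.
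\end{abstract}

\section{Introduction}
In a locally recoverable (LRC) code, an erased symbol can be computed from a few other symbols \cite{GHSY}. Codes with hierarchical locality, introduced in \cite{SAK}, protect each symbol by a nested chain of short codes, so that the amount of data read during repair grows with the number of erasures. We study the rate $R$ and the relative distance $\delta$ of such codes when the alphabet and the short codes have fixed size and the length tends to infinity.

Ballentine, Barg, and Vl\u{a}du\c{t} \cite{BBV} constructed H-LRC codes from covering maps of curves. Their asymptotic theorem concerns optimal $[\nu,ab,a+3]$ middle codes with locality $a$, where $\nu=(a+1)(b+1)$ and $a,b\ge2$. It states that if $q$ is a square and $\nu\mid\sqrt q+1$, then one can attain
\begin{equation}\label{eq:BBV}
R\ge\frac{ab}{\nu}\Big(1-\delta-\frac1{\sqrt q-1}-\frac{ab+b-2}{q-1}\Big).
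\end{equation}
The later constructions \cite{DML,HMM,A+,BF} address codes of finite length, and we know of no improvement of \eqref{eq:BBV}. For one level of locality $r$, the papers \cite{BTV,LMX} obtain $R\ge\frac r{r+1}(1-\delta-\gamma)$ over square fields, with
\begin{equation}\label{eq:LRCold}
\gamma=\frac{\sqrt q+r}{q-1}\quad\text{if }r+1\mid\sqrt q+1,\qquad
\gamma=\frac{\sqrt q+r-1}{q-\sqrt q}\quad\text{for certain }r+1\mid q-\sqrt q .
\end{equation}
Ma and Xing \cite{MX} (see also \cite{LMWX}) removed the restrictions on $r$ and $q$ at the price of a steeper slope. They obtained $R\ge\frac r{r+1}(1-1/A(q))-\delta$, where $A(q)$ is Ihara's constant.

Let $\kappa$ be the rate of the middle code. The Singleton bound reads $R\le\kappa(1-\delta)$, so the natural counterpart of the Tsfasman--Vl\u{a}du\c{t}--Zink (TVZ) bound \cite{TVZ} is
\begin{equation}\label{eq:goal}
R\ge\kappa\Big(1-\delta-\frac1{A_q}\Big).
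\end{equation}
Here $A_q$ is the lower bound on $A(q)$ from \cite{BBGS}, which equals $\sqrt q-1$ for square $q$. Our main result, Theorem~\ref{thm:main}, says the following for non-prime $q$.
\begin{itemize}
\item The bound \eqref{eq:goal} holds if $\nu$ divides $q-1$, $q$, or $q+1$. This removes the last term of \eqref{eq:BBV} and extends the range of $\nu$ from $\sqrt q+1$ to $q+1$. For one level, \eqref{eq:goal} holds with $\kappa=r/(r+1)$ for every $r$.
\item For every choice of the locality parameters and all large $q$, the bound \eqref{eq:goal} holds with $1/q$ subtracted from its right-hand side.
\item For some parameters \eqref{eq:goal} is not the truth. For instance, if $a=b=2$, then $1/A_q$ can be replaced with $(1+o(1))/(4A_q)$ as $q\to\infty$.
\end{itemize}
We do not know whether the term $1/q$ can always be removed. For prime $q$ we have only the averaging bound of Proposition~\ref{prop:random}.

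The divisibility conditions in \eqref{eq:BBV} and \eqref{eq:LRCold} come from the known automorphisms of the Garcia--Stichtenoth curves. We use instead the field generated by the periodic points of one additive polynomial, which contains cyclic covers of every degree. Up to normalization, this polynomial is the Drinfeld module behind the towers of \cite{BBGS,Gekeler}, and the splitting of supersingular points that we exploit goes back to \cite{Ihara,TVZ}. Galois towers with limit at least $A_q$ were constructed in \cite{St06,BBGS14}. Thus the genus estimate in Section~\ref{sec:curves} is not new; what we need in addition are covers with a prescribed group and normal bases of small degree. Our codes are spaces of sections of vector bundles, a setting considered in \cite{Savin}. Using bundles lets us avoid the powers of a primitive element that cause the last term of \eqref{eq:BBV}.

\section{Definitions}
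All codes are linear, and all curves are smooth, projective, and absolutely irreducible. As in \cite{BBV}, the repair groups of each level will be disjoint, and we include this in the definition.

\begin{definition}[H-LRC codes, cf.\ \cite{SAK}]\label{def:type}
A \emph{type} is a list $\cT=(\nu_j,r_j,\rho_j)_{1\le j\le\tau}$ of positive integers with $\nu_{j+1}\mid\nu_j$ and $\rho_1>\dots>\rho_\tau\ge2$. A code has type $\cT$ if its coordinate set has $\tau$ nested partitions, the $j$th one into \emph{$j$-blocks} of size $\nu_j$, such that the restriction of the code to any $j$-block has dimension at most $r_j$ and no nonzero word of weight below $\rho_j$. A \emph{middle code} of type $\cT$ is a code of type $\cT$ and length $\nu_1$ whose restriction to each $j$-block has dimension exactly $r_j$, for all $j$.
\end{definition}

We put $\nu=\nu_1$, $r=r_1$, $\kappa=r/\nu$, and $\nu_{\tau+1}=r_{\tau+1}=1$. For $0<\delta<1$, let $R_q(\cT,\delta)$ be the supremum of $\liminf k/n$ over sequences of $q$-ary $[n,k,d]$ codes of type $\cT$ with $n\to\infty$ and $\liminf d/n\ge\delta$. For a fixed code $\cD$, define $R_q(\cD,\delta)$ in the same way using subcodes of the direct sums $\cD^m$. If $\cD$ has type $\cT$, then so do these subcodes, and $R_q(\cT,\delta)\ge R_q(\cD,\delta)$.

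A code of type $\cT$ has a nonzero word that vanishes on any given $\lfloor(k-1)/r\rfloor$ of its $1$-blocks. Therefore
\begin{equation}\label{eq:singleton}
R_q(\cT,\delta)\le\kappa(1-\delta).
\end{equation}

Call a type \emph{regular} if there are integers $1\le s_j<\nu_j/\nu_{j+1}$ such that
\[
r_j=s_js_{j+1}\cdots s_\tau,\qquad \rho_j=\nu_j-\sum_{i=j}^\tau(s_i-1)\nu_{i+1}.
\]
Middle codes of a regular type meet the Singleton-type bound of \cite{SAK} with equality. The type that occurs in \eqref{eq:BBV} is regular, with $s_1=b$ and $s_2=a$:
\[
\cT_{a,b}=\big(((a+1)(b+1),\,ab,\,a+3),\ (a+1,\,a,\,2)\big).
\]

Finally, for $q=p^\ell$ with $p$ prime and $\ell\ge2$, we write
\[
q_1=p^{\lfloor\ell/2\rfloor},\qquad q_2=p^{\lceil\ell/2\rceil},\qquad
\frac1{A_q}=\frac12\Big(\frac1{q_1-1}+\frac1{q_2-1}\Big).
\]
Note that $q=q_1q_2$ and $q^{1/3}-1\le q_1-1\le A_q\le\sqrt q-1\le q_2-1$.

\section{RS-like middle codes and their automorphisms}
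The codes in this section are the Reed--Solomon subcodes of \cite{TB,SAK}; length $q+1$ is also treated in \cite{BBV}. We recall them in order to record their symmetries. Call a code of length $\nu$ over $\ff_q$ \emph{symmetric} if it is preserved by a group of monomial matrices over $\ff_q$ that is transitive on the coordinates and is either cyclic or an elementary abelian $p$-group.

\begin{proposition}\label{prop:middle}
Every regular type has a middle code over $\fb$. If $\nu$ divides $q-1$, $q$, or $q+1$, it has a symmetric middle code over $\ff_q$.
\end{proposition}
\begin{proof}
Suppose that we have $\nu$ distinct field elements, partitioned into nested blocks, and polynomials $y_2,\dots,y_{\tau+1}$ such that $y_j$ has degree $\nu_j$ and is constant on each $j$-block, with $y_{\tau+1}=x$. Evaluate the span of the products
\[
y_2^{i_1}y_3^{i_2}\cdots y_{\tau+1}^{i_\tau},\qquad 0\le i_j<s_j .
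\]
The restriction of this code to a $j$-block is spanned by the products with $i_1=\dots=i_{j-1}=0$. They have $r_j$ distinct degrees, the largest being $\nu_j-\rho_j$. So we obtain a middle code.

Over $\fb$, put $y_j=f_j(y_{j+1})$ for $j=\tau,\dots,1$, where $f_j$ has degree $\nu_j/\nu_{j+1}$ and nonzero derivative, and use an unramified fiber of $y_1$.

If $\nu\mid q-1$, use the $\nu$th roots of unity and $y_j=x^{\nu_j}$. The code is cyclic.

If $\nu\mid q$, take nested additive subgroups $U_j\subset\ff_q$ of order $\nu_j$, evaluate on $U_1$, and put $y_j=\prod_{\alpha\in U_j}(x-\alpha)$. Translation by an element of $U_1$ adds a constant to each $y_j$, so it preserves the code.

If $\nu\mid q+1$, let $\alpha\in\ff_{q^2}^\ast$ have order $\nu(q-1)$, and put $\Delta=\nu-\rho_1$. Form the cyclic code over $\ff_{q^2}$ on the points $\alpha^{(1-q)l}$, $0\le l<\nu$, and multiply coordinate $l$ by $\alpha^{q\Delta l}$. The monomial $x^i$ now gives the word $(\alpha^{(i+q(\Delta-i))l})_l$. The set of exponents $i$ is stable under $i\mapsto\Delta-i$. Hence the code is stable under conjugation and descends to $\ff_q$. Each of these words is an eigenvector of the constacyclic shift with constant $\alpha^{\nu\Delta}\in\ff_q^\ast$, so the code is symmetric.
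\end{proof}

\section{Covering maps from periodic points}\label{sec:curves}
In this section and the next two, $q$ is not prime. We use the standard theory of function fields and local fields \cite{St09,Serre}, and Newton polygons of entire functions \cite[Ch.~2]{Goss}.

\subsection{A Galois extension of the rational function field}
Let $K=\ff_q(u)$ and
\[
\phi(x)=x^q-ux^{q_1}.
\]
Let $M_N$ be the set of roots of $\phi^N(x)-x$, where $\phi^N$ is the $N$th iterate, and let $M=\bigcup_NM_N$. The polynomial $\phi^N(x)-x$ is additive and monic, its coefficients lie in $\ff_p[u]$, and its derivative is $-1$. Hence $M$ is integral over $\ff_q[u]$, and $K(M)/K$ is unramified outside $u=\infty$. Moreover, reduction at a finite place maps $M$ bijectively onto the periodic points of the reduced polynomial. Since $\phi(cx)=c^{q_1}\phi(x)$ for $c\in\ff_{q_2}$, the set $M$ is a vector space over $\ff_{q_2}$.

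Put $\widetilde\Omega=\fb K(M)$ and $\cG=\Gal(\widetilde\Omega/\fb K)$. For $i=0,1$, embed $\widetilde\Omega$ into $\fb((u-i))$ over $\fb K$, and let $F_i\in\Gal(\widetilde\Omega/K)$ raise the coefficients of the series to the power $q$. For $\xi\in M$, the elements $F_0\xi$ and $\phi(\xi)$ of $M$ have the same reduction at $u=0$. Thus
\[
F_0=\phi\quad\text{on }M,
\]
and so $F_0$ is central in $\Gal(\widetilde\Omega/K)$. Its fixed field $\Omega$ is Galois over $K$ and embeds into $\ff_q((u))$. It follows that $\Omega$ has constant field $\ff_q$ and that \emph{the place $u=0$ splits completely in $\Omega$}. We also have $\widetilde\Omega=\fb\Omega$ and $\Gal(\Omega/K)\cong\cG$.

\subsection{The place at infinity}
The following computation is an explicit case of the Tate uniformization of Drinfeld modules \cite{Drinfeld}.

\begin{lemma}\label{lem:infty}
\begin{enumerate}
\item Every finite extension $F/K$ in $\Omega$ has genus $g_F\le1+[F:K]/A_q$.
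\item The ramification indices of $u=\infty$ in these extensions are unbounded, and $\cG$ contains an infinite abelian subgroup of exponent $p$.
\item If $v$ is a valuation of $\widetilde\Omega$ with $v(u)=-1$, then $v(\xi)\ge-1/(q-q_1)$ for all $\xi\in M$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v(\xi)<-1/(q-q_1)$, then $v(\phi(\xi))=qv(\xi)$. The valuations of the iterates then tend to $-\infty$, so $\xi\notin M$. This proves 3).

Let $L_0=\fb((1/u))$ with $v(u)=-1$. Choose $c$ with $c^{q_1-1}=-1/u$ and put $\varepsilon=c^{q-1}$. Then
\[
\psi(y):=c^{-1}\phi(cy)=y^{q_1}+\varepsilon y^q,\qquad v(\varepsilon)=\frac{q-1}{q_1-1}.
\]
Set $\beta_0=1$. For $i\ge1$, let $\beta_i\in L_0(c)$ be the solution of $\beta_i-\beta_i^{q_1}=\varepsilon\beta_{i-1}^q$ with $v(\beta_i)>0$, which exists by Hensel's lemma. Then $v(\beta_i)=v(\varepsilon)(q^i-1)/(q-1)$. So the $\ff_{q_2}$-linear series $E(z)=\sum_{i\ge0}\beta_iz^{q_2^i}$ is entire, and hence surjective on the algebraic closure of $L_0$. Comparing coefficients gives
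\begin{equation}\label{eq:tate}
E(z^{q_1})=\psi(E(z)).
\end{equation}
Put
\[
s=\frac{q-1}{(q_1-1)(q_2-1)}=1+\frac2{A_q}.
\]
By its Newton polygon, $E$ has exactly $q_2^{i+1}-q_2^i$ zeros of valuation $-q_1^is$ for each $i\ge0$, and no other nonzero zeros. The zeros of valuation $-s$ form a set $\ff_{q_2}^\ast\lambda$ that is stable under the Galois group of $L_0(c)$. Thus $\lambda^{q_2-1}\in L_0(c)$, and $L_1=L_0(c,\lambda)$ is tamely ramified over $L_0$, say of degree $e$. By \eqref{eq:tate}, each $\lambda^{q_1^i}$ is a zero of $E$. These zeros have distinct valuations, so counting shows that they form an $\ff_{q_2}$-basis of $\ker E$.

Let $y=E(z)$ satisfy $\psi^N(y)=y$. By \eqref{eq:tate}, $\mu=z^{q_1^N}-z$ lies in $\ker E$. The field $L_1(z)$ contains $y$, and it is generated over $L_1$ by the roots of the equations $t^p-t=\alpha\mu$ with $\alpha\in\ff_{q_1^N}$. Since $\mu$ is an $\fb$-linear combination of the $\lambda^{q_1^i}$, each $\alpha\mu$ is congruent to an element of $\fb\lambda$ modulo $\{t^p-t:t\in L_1\}$. We conclude that
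\[
M\subset L_2:=L_1(t:\ t^p-t\in\fb\lambda).
\]
The extension $L_2/L_1$ is abelian of exponent $p$. As $\lambda$ has a pole of order $es$ in $L_1$, every character of its Galois group has conductor exponent at most $es+1$. For a finite extension $L/L_1$ in $L_2$, the conductor--discriminant formula bounds the different exponent:
\[
d(L/L_0)=d(L/L_1)+[L:L_1](e-1)\le[L:L_1](es+e)=[L:L_0](s+1).
\]
The ratio of the different exponent to the degree does not increase on passing to a subextension. The Hurwitz formula therefore gives $2g_F-2\le[F:K](s-1)$, which is 1).

Finally, let $z^{q_1^N}-z=\lambda$. Then $cE(z)\in M_N$ by \eqref{eq:tate}. We have $v(z)=-s/q_1^N>-s$, so $v(E(z))=v(z)$ by the Newton polygon. Both $s$ and $v(c)$ are $p$-adic units. Hence the ramification index of $L_0(M_N)/L_0$ is divisible by $q_1^N$. In particular, the subgroup $\Gal(L_1(M)/L_1)$ of $\cG$ is infinite. This proves 2).
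\end{proof}

\subsection{Automorphisms of every order}
Let $\widetilde W$ be the $\fb$-span of $M$ in $\widetilde\Omega$, and let $W=\widetilde W\cap\Omega$. By Galois descent, $\widetilde W=\fb\otimes_{\ff_q}W$.

\begin{lemma}\label{lem:cyclic}
Let $F/K$ be a finite Galois extension in $\Omega$, and let $\nu\ge1$. There are an element $\gamma\in\cG$ that fixes $F$ and a function $x\in W$ whose annihilator $\{f\in\ff_q[T]:f(\gamma)x=0\}$ is generated by $T^\nu-1$.
\end{lemma}
\begin{proof}
We first show that $\widetilde W\cong\fb\otimes_{\ff_{q_2}}M$. Otherwise, take a shortest relation $\sum c_l\xi_l=0$ with $c_l\in\fb$, $c_1=1$, and $\xi_l\in M$ independent over $\ff_{q_2}$. Write $\xi_l=\phi(\xi_l')$ with $\xi_l'\in M$, so that $d\xi_l/du=-(\xi_l')^{q_1}$. Differentiating the relation and taking the $q_1$th root, we get $\sum c_l^{1/q_1}\xi_l'=0$. Applying $F_0$ gives $\sum c_l^{q_2}\xi_l=0$. By minimality, all the $c_l$ lie in $\ff_{q_2}$, a contradiction.

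Next consider $\sigma=F_0F_1^{-1}\in\cG$. Reduction at $u=1$ identifies $M$ with the set of periodic points of $z\mapsto z^q-z^{q_1}$ in $\fb$. Under this identification $\sigma$ acts as $1-\theta$, where $\theta(z)=z^{1/q_2}$.

Let $\zeta\in\fb\setminus\{0,1\}$, let $f$ be the minimal polynomial of $1-\zeta$ over $\ff_{q_2}$, and let $i\ge1$. Choose $N$ such that $f^i\mid T^N-1$. By the normal basis theorem, the $\ff_{q_2}[\theta]$-module $\ff_{q_2^N}$ is isomorphic to $\ff_{q_2}[T]/(T^N-1)$. It therefore has a submodule $U\cong\ff_{q_2}[T]/(f^i)$. Since $\zeta\ne0$, the map $1-\theta$ permutes $U$. The map $z\mapsto z^q-z^{q_1}$ is the composition of the commuting maps $1-\theta$ and $z\mapsto z^q$, so every point of $U$ is periodic. Together with the first paragraph, this shows that $\widetilde W$ contains an $\fb[\sigma]$-module isomorphic to $\fb[T]/(T-\zeta)^i$.

Choose $w$ such that $\gamma=\sigma^w$ fixes $F$ and $w$ has a prime factor other than $p$. Let $w_p$ and $\nu_p$ be the largest powers of $p$ dividing $w$ and $\nu$. Every root $\zeta'$ of $T^\nu-1$ equals $\zeta^w$ for some $\zeta\ne0,1$. Taking $i=w_p\nu_p$ above, we find a vector of $\widetilde W$ whose annihilator with respect to $\gamma$ is generated by $(T-\zeta')^{\nu_p}$. The sum of these vectors over all $\zeta'$ has annihilator $(T^\nu-1)$.

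By descent, $\gamma$ has minimal polynomial $T^\nu-1$ on some finite-dimensional invariant subspace of $W$. That subspace contains a vector $x$ with the same annihilator.
\end{proof}

These two lemmas give the covers that we need. We write $\Diff$ for the different of the cover.

\begin{proposition}\label{prop:covers}
Let $\Gamma$ be a finite group that is cyclic or an elementary abelian $p$-group, and let $\epsilon>0$. There are a Galois cover $\pi:X\to Z$ of curves over $\ff_q$ with group $\Gamma$ and a set $S\subset Z(\ff_q)$ of $m>1/\epsilon$ completely split points such that
\[
g_Z-1\le m/A_q,\qquad \deg\Diff\le\epsilon m .
\]
If $\Gamma$ is cyclic, we can also require that $L(\pi^\ast B)$ contain a basis of $\ff_q(X)$ over $\ff_q(Z)$, where $B$ is an effective divisor on $Z$, disjoint from $S$, with
\[
\deg B\le\Big(\frac1{q-q_1}+\epsilon\Big)m .
\]
\end{proposition}
\begin{proof}
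For finite extensions $F/K$ in $\Omega$, the ratio $(2g_F-2)/[F:K]$ is nondecreasing in $F$, and it is bounded by Lemma~\ref{lem:infty}. Choose a Galois $F$ for which this ratio is within $\epsilon/|\Gamma|$ of its supremum and the ramification index at infinity exceeds $1/\epsilon$.

Consider any $\Gamma$-cover with $F\subset\ff_q(Z)\subset\ff_q(X)\subset\Omega$. Let $S$ be the set of points of $Z$ over $u=0$, so that $m=[\ff_q(Z):K]>1/\epsilon$. The bound on $g_Z$ is Lemma~\ref{lem:infty}. By the Hurwitz formula, $\deg\Diff$ equals $|\Gamma|m$ times the difference between the ratios of $X$ and $Z$. Hence $\deg\Diff\le\epsilon m$. It remains to find such a cover.

If $\Gamma$ is an elementary abelian $p$-group, it embeds into $\Gal(\Omega/F)$ by Lemma~\ref{lem:infty}. Let $\ff_q(X)\supset F$ be a finite Galois extension of $K$ on which $\Gamma$ acts faithfully, and put $Z=X/\Gamma$.

If $\Gamma$ is cyclic of order $\nu$, take $\gamma$ and $x$ from Lemma~\ref{lem:cyclic}. Put $\ff_q(X)=F(x,\gamma x,\dots,\gamma^{\nu-1}x)$. Then $\gamma$ acts on this field with order $\nu$, and we let $\ff_q(Z)$ be the fixed field. The annihilator of $x$ in $\ff_q(Z)[T]$ is generated by a monic divisor of $T^\nu-1$. Its coefficients are algebraic over $\ff_q$, hence belong to $\ff_q$, and so this divisor is $T^\nu-1$ itself. Thus the $\gamma^ix$ form a basis of $\ff_q(X)$ over $\ff_q(Z)$.

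By Lemma~\ref{lem:infty}, this basis lies in $L(\pi^\ast B)$ for
\[
B=\sum_{P\mid\infty}\Big\lceil\frac{e_P}{q-q_1}\Big\rceil P ,
\]
where $e_P$ is the ramification index over $K$ of the place $P$ of $Z$. The bound on $\deg B$ follows from $\sum e_P\deg P=m$ and $e_P>1/\epsilon$.
\end{proof}

\section{H-LRC codes from symmetric middle codes}
Let $\cD\subset\ff_q^\nu$ be a symmetric code of dimension $r$, with group $\Gamma$. Take $\pi:X\to Z$ and $S$ from Proposition~\ref{prop:covers}. Let $\Gamma$ act on both factors of $\pi_\ast\cO_X\otimes_{\ff_q}\cD$, and let $\cE$ be the sheaf of invariants. Its sections are the $\cD$-valued functions $f=(f_1,\dots,f_\nu)$ on $X$ such that
\begin{equation}\label{eq:equiv}
f(\gamma P)=\gamma f(P),\qquad\gamma\in\Gamma .
\end{equation}
Choose a divisor $G$ on $Z$ of degree $t<m$ that is disjoint from $S$, and choose one point $\widetilde P\in X(\ff_q)$ above each $P\in S$. Let $\cC\subset\cD^m$ be the image of the map
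\[
H^0(Z,\cE(G))\to\cD^m,\qquad f\mapsto(f(\widetilde P))_{P\in S}.
\]

\begin{proposition}\label{prop:sym}
The code $\cC$ has length $\nu m$, dimension $k\ge r(t-m/A_q-\epsilon m)$, and distance $d\ge\nu(m-t)$. Consequently, every symmetric $[\nu,r]$ code satisfies
\[
R_q(\cD,\delta)\ge\frac r\nu\Big(1-\delta-\frac1{A_q}\Big).
\]
\end{proposition}
\begin{proof}
Let $f$ be a nonzero section. Since $\Gamma$ is transitive and monomial, \eqref{eq:equiv} shows that each $f_i$ is a nonzero multiple of a conjugate of every other one. So all the $f_i$ are nonzero elements of $L(\pi^\ast G)$. Together they have at most $\nu|\Gamma|t$ zeros over $S$. By \eqref{eq:equiv}, the weight of $f(P')$ is the same at all $|\Gamma|$ points $P'$ of a fiber. Hence the codeword has at most $\nu t$ zeros. This proves that the evaluation map is injective and gives the bound on $d$.

By Galois descent, $\cE$ is locally free of rank $r$ and $\pi^\ast\cE\subset\cO_X\otimes\cD$. Locally on $Z$, let $(\omega_i)$ be a basis of $\pi_\ast\cO_X$ and let $(\omega_i^\ast)$ be the dual basis for the trace form, which generates the inverse different. The sum $\sum_i\omega_i^\ast\gamma(\omega_i)$ equals $1$ for $\gamma=1$ and $0$ otherwise. Therefore, for $c\in\cD$,
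\[
1\otimes c=\sum_i\omega_i^\ast\Big(\sum_{\gamma\in\Gamma}\gamma(\omega_i)\otimes\gamma c\Big).
\]
The inner sums are sections of $\cE$, so $\pi^\ast\cE\supset\cO_X(-\Diff)\otimes\cD$. It follows that $|\Gamma|\deg\cE\ge-r\epsilon m$. The Riemann--Roch theorem now gives
\[
k\ge\deg\cE+r(t+1-g_Z)\ge r(t-m/A_q-\epsilon m).
\]
To finish, take $t=\lfloor(1-\delta)m\rfloor$ and let $\epsilon\to0$.
\end{proof}

\section{H-LRC codes from traces}
In the absence of symmetry we let the middle code vary from one fiber to another. Its parity checks will be the values of functions of small degree.

\subsection{Generic parity checks}
Let $\cT$ be a type that has a middle code over $\fb$. Put
\[
h_j=\frac{\nu_j}{\nu_{j+1}}r_{j+1}-r_j,\qquad\text{so that}\qquad
\sum_{i\ge j}\frac{\nu_j}{\nu_i}h_i=\nu_j-r_j .
\]
Fix nested partitions of $\nu$ coordinates into blocks. Given vectors $\eta_{j,l}$ of length $\nu$, where $1\le j\le\tau$ and $1\le l\le h_j$, form a $(\nu-r)\times\nu$ matrix $H$ as follows. Each $j$-block $I$ contributes $h_j$ rows, namely the restrictions of the $\eta_{j,l}$ to $I$, extended by zeros. Let $H_I$ consist of the $\nu_j-r_j$ rows contributed by $I$ and by the blocks of later levels inside it.

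Call the tuple $(\eta_{j,l})$ \emph{good} if $H$ has rank $\nu-r$ and, for every $j$ and every $j$-block $I$, any $\rho_j-1$ columns of $H_I$ indexed by $I$ are independent. In that case $\ker H$ has type $\cT$ and dimension $r$.

\begin{lemma}\label{lem:good}
A uniformly random tuple over $\ff_q$ is good with probability at least $1-\nu2^\nu/q$.
\end{lemma}
\begin{proof}
Take a middle code over $\fb$. Starting from the smallest blocks, choose parity checks for its restriction to each block that extend those already chosen for the sub-blocks. A $j$-block needs exactly $h_j$ new checks, so this produces a good tuple over $\fb$.

The numbers $\rho_j$ are distinct, so goodness consists of at most $2^\nu$ rank conditions. For each of them select a minor of $H$ that is nonzero on our tuple. Their product is a nonzero polynomial over $\ff_p$ of degree at most $\nu2^\nu$, and the Schwartz--Zippel lemma applies.
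\end{proof}

\subsection{The construction}
Assume that $A_q\ge\nu^22^{\nu+2}$. Apply Proposition~\ref{prop:covers} to the cyclic group $\Gamma$ of order $\nu$, with $\epsilon$ small. Let $\Gamma_j$ be its subgroup of order $\nu_j$, and let $\pi_j:Y_j=X/\Gamma_j\to Z$. The orbits of the groups $\Gamma_j$ partition each fiber over $S$ into nested blocks.

Let $\omega_1,\dots,\omega_\nu\in L(\pi^\ast B)$ be a basis of $\ff_q(X)$ over $\ff_q(Z)$, and let $U$ be its $\ff_q$-span. The determinant $\det(\gamma\omega_l)_{\gamma,l}$ is a nonzero element of $L(\nu\pi^\ast B)$, and it is $\Gamma$-invariant up to sign. So it vanishes on at most $\nu\deg B$ fibers over $S$. On each of the other fibers, evaluation is a bijection $U\to\ff_q^\nu$.

Choose functions $\eta_{j,l}\in U$ uniformly and independently. By Lemma~\ref{lem:good}, for some choice their values form a good tuple on $m'$ of the fibers, where
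\begin{equation}\label{eq:mprime}
\frac{m'}m\ge1-\beta-\nu\epsilon,\qquad\beta:=\frac\nu{q-q_1}+\frac{\nu2^\nu}q .
\end{equation}
Fix this choice, and take a divisor $G$ on $Z$ of degree $t<m'$ that is disjoint from $S$. Let $\cC$ be the code obtained by evaluating the space
\[
V=\{f\in L(\pi^\ast G):\ \Tr_{X/Y_j}(\eta_{j,l}f)=0\text{ for all }j,l\}
\]
at the $\nu m'$ points of these good fibers.

\begin{proposition}\label{prop:trace}
The code $\cC$ has type $\cT$, length $\nu m'$, distance $d\ge\nu(m'-t)$, and dimension
\[
k\ge r(t-m/A_q)-(\nu-r)\deg B-\epsilon m .
\]
Consequently, if $\cT$ has a middle code over $\fb$ and $A_q\ge\nu^22^{\nu+2}$, then
\[
R_q(\cT,\delta)\ge\kappa\Big(1-\delta-\frac1{A_q}\Big)-\frac1q .
\]
\end{proposition}
\begin{proof}
The traces define a map of locally free sheaves on $Z$,
\[
\Phi:\pi_\ast\cO_X\longrightarrow\bigoplus_j\big((\pi_{j\ast}\cO_{Y_j})(B)\big)^{h_j},
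\]
whose target has rank $\nu-r$. At a point of $S$ with a good fiber, $\Phi$ is given by the matrix $H$ of that fiber. This shows that $\cC$ has type $\cT$ and that the cokernel of $\Phi$ is a torsion sheaf. Thus $\cE=\ker\Phi$ has rank $r$, and $V=H^0(Z,\cE(G))$. A nonzero $f\in V$ has at most $\nu t$ zeros, which gives the bound on $d$ and the equality $k=\dim V$.

By the Hurwitz formula, $1-g_{Y_j}\le(\nu/\nu_j)(1-g_Z)$ and $1-g_X=\nu(1-g_Z)-\frac12\deg\Diff$. The Euler characteristic of the image of $\Phi$ is at most that of the target. Hence
\[
\chi(\cE)\ge\nu(1-g_Z)-\epsilon m-(\nu-r)(1-g_Z+\deg B),
\]
and the bound on $k$ follows from $k\ge\chi(\cE)+rt$.

Take $t=\lfloor(1-\delta)m'\rfloor$ and let $\epsilon\to0$. Using \eqref{eq:mprime}, we obtain
\[
R_q(\cT,\delta)\ge\kappa(1-\delta)-\frac\Lambda{1-\beta},\qquad
\Lambda=\frac\kappa{A_q}+\frac{1-\kappa}{q-q_1}.
\]
We have $\Lambda\le1/A_q$, $\beta\le\nu(2^\nu+2)/q\le1/2$, and $\frac1{q-q_1}=\frac1q+\frac1{q(q_2-1)}\le\frac1q+\frac1{qA_q}$. Therefore
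\[
\frac\Lambda{1-\beta}\le\Lambda+\frac{2\beta}{A_q}
\le\frac\kappa{A_q}+\frac{1-\kappa}q+\frac{1+2\nu(2^\nu+2)}{qA_q}.
\]
Since $\nu\ge2$, we have $1+2\nu(2^\nu+2)\le\nu2^{\nu+2}\le\kappa A_q$. So the last term is at most $\kappa/q$, and the claim follows.
\end{proof}

\section{A random coding argument on a curve}
Here $q$ is any prime power, and $\cD$ is any $[\nu,r]$ code over $\ff_q$ with $r\ge2$ and $\kappa=r/\nu$. Put
\[
\Sigma_\cD=\sum_{c\in\cD\setminus\{0\}}q^{-\kappa\wt(c)} .
\]
We average over kernels of random linear forms modulo a large place, as in proofs of the Minkowski--Hlawka theorem \cite{Loeliger}. The class number enters through a count of divisor classes, as in \cite{Xing}. The gain comes from applying the union bound to lines over the function field rather than to individual codewords.

\begin{proposition}\label{prop:random}
For $0<A\le A(q)$,
\begin{equation}\label{eq:random}
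R_q(\cD,\delta)\ge\kappa(1-\delta)-\frac1\nu\Big(\frac{\log_q(q+1+A)}A+\log_q\Sigma_\cD\Big).
\end{equation}
\end{proposition}
\begin{proof}
Let $Z$ be a curve of genus $g\ge1$ with function field $F$, class number $h$, and rational points $P_1,\dots,P_m$. We claim that $\cD^m$ has a subcode of dimension at least $k$ and distance at least $d$ whenever $k,d\ge1$ and
\begin{equation}\label{eq:MH}
2h\,q^{k-rm+\kappa d}\,\Sigma_\cD^m<1 .
\end{equation}

Fix a divisor of degree $1$ disjoint from the $P_l$, and let $G$ be $t$ times this divisor. We will let $t\to\infty$ with everything else fixed. Put $N=r(t+1-g)-k$. For large $t$ we have $N>t$, and there is a place $\mathfrak p$ of degree $N$ outside the support of $G$. Choose a uniformly random $\ff_{q^N}$-linear form $\varphi$ on $\ff_{q^N}\otimes\cD$, and put
\[
V=\{f\in L(G)\otimes\cD:\ \varphi(f(\mathfrak p))=0\}.
\]
Then $\dim V\ge k$. Call a nonzero $f\in L(G)\otimes\cD$ \emph{light} if the word $(f(P_1),\dots,f(P_m))$ has weight less than $d$. We need a choice of $\varphi$ for which $V$ has no light element.

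Since $N>t$, every nonzero $f\in L(G)\otimes\cD$ has $f(\mathfrak p)\ne0$. The event $f\in V$ therefore has probability $q^{-N}$, and it depends only on the line $Ff\subset F\otimes\cD$. So it suffices to show that fewer than $q^N$ lines contain a light element.

Choose a representative of each divisor class that is disjoint from the $P_l$. For a light $f$, let $D_f$ be the smallest divisor with $f\in L(D_f)\otimes\cD$. Then $G-D_f$ is effective, say of degree $i$. Multiply $f$ by an element of $F^\ast$ to obtain $f'$ for which $D_{f'}$ is the chosen representative of the class of $D_f$. The word $c=(f'(P_l))_l$ lies in $(\cD\setminus\{0\})^m$. Each $f(P_l)$ is a scalar multiple of $f'(P_l)$, and the scalar is zero only if $P_l$ is in the support of $G-D_f$. Hence
\[
\wt(c)<d+\nu i .
\]

The number of lines with $0\le\deg D_f<m+2g-1$ is bounded independently of $t$. If $\deg D_f=t-i\ge m+2g-1$, then evaluation at the $P_l$ maps $L(D_{f'})$ onto $\ff_q^m$. So for each of the $h$ classes of this degree, a given $c$ arises from at most
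\[
q^{r(t-i+1-g-m)}=q^{N+k-rm-ri}
\]
vectors $f'$. The sum of $q^{-ri}$ over the integers $i>(\wt(c)-d)/\nu$ is at most $2q^{\kappa(d-\wt(c))}$. Summing over $c$, we find that the number of lines with a light element is at most
\[
O(1)+2h\,q^{N+k-rm+\kappa d}\,\Sigma_\cD^m .
\]
By \eqref{eq:MH}, this is less than $q^N$ for large $t$, which proves the claim.

By Weil's theorem, $h=\prod_{i=1}^g(q+1-a_i)$ with real $a_i$ satisfying $|a_i|\le2\sqrt q$ and $\sum a_i=q+1-m$. The arithmetic-geometric mean inequality gives $h\le(q+1+m/g)^g$. Now take curves with $g\to\infty$ and $m/g\to A(q)$, and put $d=\lceil\delta\nu m\rceil$. This yields \eqref{eq:random} for $A=A(q)$. The general case follows because $\log_q(q+1+A)/A$ is decreasing in $A$.
\end{proof}

\section{Asymptotic parameters}
\subsection{The main theorem}
\begin{theorem}\label{thm:main}
Let $q$ be a non-prime prime power and let $0<\delta<1$. Let $\cT$ be a regular type with any number of levels, whose middle codes have length $\nu$ and rate $\kappa$.
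\begin{enumerate}
\item Suppose that $\nu$ divides $q-1$, $q$, or $q+1$, or that $\cT=((r+1,r,2))$ for any $r\ge1$. Then
\[
R_q(\cT,\delta)\ge\kappa\Big(1-\delta-\frac1{A_q}\Big).
\]
\item If $A_q\ge\nu^22^{\nu+2}$, then with no divisibility assumption
\[
R_q(\cT,\delta)\ge\kappa\Big(1-\delta-\frac1{A_q}\Big)-\frac1q .
\]
\item Fix $a\ge2$ and $b\ge1$ with $(a-1)(b-1)\le2$. Then, as $q\to\infty$ and uniformly in $\delta$,
\[
R_q(\cT_{a,b},\delta)\ge\frac{ab}{(a+1)(b+1)}\Big(1-\delta-\frac{1+o(1)}{ab\,A_q}\Big).
\]
\end{enumerate}
In each case the restriction of the code to every $1$-block is contained in a distance-optimal $[\nu,r_1,\rho_1]$ code of type $\cT$.
\end{theorem}
\begin{proof}
Part 1) follows from Propositions~\ref{prop:middle} and~\ref{prop:sym}, together with the fact that the single parity-check code of any length is cyclic. Part 2) follows from Propositions~\ref{prop:middle} and~\ref{prop:trace}.

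For 3) we use a maximally recoverable middle code in the sense of \cite{GHJY}. Start with the direct sum of $b+1$ single parity-check codes of length $a+1$. Let $I$ be a set of coordinates that consists of $j$ full repair groups and $i$ further coordinates, and contains no other full group. The restriction of the direct sum to $I$ has dimension $ja+i$. For $q>\nu2^\nu$, the Schwartz--Zippel lemma gives a subcode $\cD$ of dimension $ab$ whose restriction to every such $I$ has dimension
\[
\rk I=\min(ab,\,ja+i).
\]
If $I$ is the zero set of a nonzero word of $\cD$, then $ja+i<ab$. Hence $j\le b-1$ and $|I|\le ab+b-2$. So $\cD$ has distance at least $a+3$ and is a middle code of type $\cT_{a,b}$.

The words with zero set $I$ contribute at most $q^{\kappa|I|-\rk I}$ to $\Sigma_\cD$, and for such $I$
\[
\rk I-\kappa|I|=\frac{ja}{b+1}+i(1-\kappa).
\]
The hypothesis gives $\kappa\le1/2$ and $a/(b+1)\ge1/2$. Thus every nonempty $I$ contributes at most $q^{-1/2}$, and $\Sigma_\cD\le1+2^\nu q^{-1/2}$. It follows that
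\[
\log_q\Sigma_\cD\le\frac{2^\nu}{\sqrt q\,\ln q}=o(1/A_q).
\]
Now apply \eqref{eq:random} with $A=A_q$, which is at most $A(q)$ by \cite{BBGS} or by Proposition~\ref{prop:covers}.
\end{proof}

\subsection{Comparison with earlier bounds}
The condition $\nu\mid\sqrt q+1$ implies $\nu\mid q-1$. So part 1) strictly improves \eqref{eq:BBV} in every case where that bound applies. For the example $q=361$, $a=3$, $b=4$, $\delta=1/2$ of \cite{BBV}, the rate increases from $0.243$ to $4/15\approx0.267$.

The case $a=b=\sqrt q-1$, $\nu=q$ is also treated in \cite{BBV}, with $3/(\sqrt q+1)$ in place of $1/A_q$ and without an explicit value of $\rho_1$. Part 1) gives $1/(\sqrt q-1)$ together with the optimal $\rho_1=\sqrt q+2$.

For one level, part 1) improves both bounds in \eqref{eq:LRCold} for all $r\ge2$. It exceeds the bound of \cite{MX}, evaluated with $A_q$ for $A(q)$, by $\delta/(r+1)$.

Codes of type $\cT_{1,1}$ are ordinary linear codes with every symbol repeated four times, up to scaling. For this type and square $q$, part 1) is exactly the TVZ bound. Hence the constant $1/A_q$ cannot be lowered for all types without improving the TVZ bound for linear codes. Part 3) shows that it can be lowered for $(a,b)=(2,2),(2,3),(3,2)$, by factors tending to $4$, $6$, and $6$.

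Finally, the comparison with the Gilbert--Varshamov (GV) bound was left open in \cite{BBV}. For a middle code $\cD$ with weight enumerator $B_\cD$, that bound is
\[
R_{\rm GV}=\kappa-\min_{0<s\le1}\Big(\frac1\nu\log_qB_\cD(s)-\delta\log_qs\Big).
\]
Let $H_2$ be the binary entropy function. For $s\le1$ we have
\[
B_\cD(s)\ge1+(q^r-1)s^\nu\ge2^{H_2(\delta)}\big((q^r-1)s^\nu\big)^\delta ,
\]
where the second step is the weighted arithmetic-geometric mean inequality. Therefore, for every choice of $\cD$,
\[
R_{\rm GV}\le\kappa-\frac\delta\nu\log_q(q^r-1)-\frac{H_2(\delta)}{\nu\log_2q}.
\]
This falls short of \eqref{eq:singleton} by a term of order $1/\log q$, whereas the loss in part 2) is $O(1/A_q)$. So for every regular type and every $0<\delta<1$, Theorem~\ref{thm:main} exceeds the GV bound over all sufficiently large non-prime fields. For example, if $q=4096$, $a=b=2$, and $\delta=1/2$, then $R_{\rm GV}<0.213$, while part 1) gives $R>0.215$.

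\begin{thebibliography}{99}
\bibitem{A+} C. Araujo, L. Costa, B. Malmskog, J. Mello, E. Menezes, C. Salgado, and L. Vicino, ``Hierarchical locally recoverable codes on surfaces,'' arXiv:2602.01464.
\bibitem{BBV} S. Ballentine, A. Barg, and S. Vl\u{a}du\c{t}, ``Codes with hierarchical locality from covering maps of curves,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, pp.~6056--6071, 2019; arXiv:1807.05473.
\bibitem{BTV} A. Barg, I. Tamo, and S. Vl\u{a}du\c{t}, ``Locally recoverable codes on algebraic curves,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, pp.~4928--4939, 2017.
\bibitem{BBGS14} A. Bassa, P. Beelen, A. Garcia, and H. Stichtenoth, ``Galois towers over non-prime finite fields,'' \emph{Acta Arith.}, vol.~164, pp.~163--179, 2014.
\bibitem{BBGS} A. Bassa, P. Beelen, A. Garcia, and H. Stichtenoth, ``Towers of function fields over non-prime finite fields,'' \emph{Moscow Math. J.}, vol.~15, pp.~1--29, 2015.
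\bibitem{BF} E. Berardini and A. Fornetto, ``Locally recoverable codes from elliptic surfaces with availability and hierarchical locality,'' arXiv:2605.28460.
\bibitem{Drinfeld} V. G. Drinfeld, ``Elliptic modules,'' \emph{Math. USSR-Sb.}, vol.~23, pp.~561--592, 1974.
\bibitem{DML} A. Dukes, G. Micheli, and V. Pallozzi Lavorante, ``Optimal locally recoverable codes with hierarchy from nested $F$-adic expansions,'' arXiv:2207.10383.
\bibitem{Gekeler} E.-U. Gekeler, ``Towers of $\mathrm{GL}(r)$-type of modular curves,'' \emph{J. Reine Angew. Math.}, vol.~754, 2019.
\bibitem{GHJY} P. Gopalan, C. Huang, B. Jenkins, and S. Yekhanin, ``Explicit maximally recoverable codes with locality,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, pp.~5245--5256, 2014.
\bibitem{GHSY} P. Gopalan, C. Huang, H. Simitci, and S. Yekhanin, ``On the locality of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, pp.~6925--6934, 2012.
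\bibitem{Goss} D. Goss, \emph{Basic Structures of Function Field Arithmetic}. Springer, 1996.
\bibitem{HMM} K. Haymaker, B. Malmskog, and G. L. Matthews, ``Algebraic hierarchical locally recoverable codes with nested affine subspace recovery,'' \emph{Des. Codes Cryptogr.}, vol.~93, pp.~111--132, 2025.
\bibitem{Ihara} Y. Ihara, ``Some remarks on the number of rational points of algebraic curves over finite fields,'' \emph{J. Fac. Sci. Univ. Tokyo}, vol.~28, pp.~721--724, 1981.
\bibitem{LMX} X. Li, L. Ma, and C. Xing, ``Construction of asymptotically good locally repairable codes via automorphism groups of function fields,'' arXiv:1711.07703.
\bibitem{LMWX} S. Liu, L. Ma, T. Wu, and C. Xing, ``Good locally repairable codes via propagation rules,'' arXiv:2208.04484.
\bibitem{Loeliger} H.-A. Loeliger, ``Averaging bounds for lattices and linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, pp.~1767--1773, 1997.
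\bibitem{MX} L. Ma and C. Xing, ``Constructive asymptotic bounds of locally repairable codes via function fields,'' arXiv:1908.01471.
\bibitem{SAK} B. Sasidharan, G. K. Agarwal, and P. V. Kumar, ``Codes with hierarchical locality,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2015, pp.~1257--1261.
\bibitem{Savin} V. Savin, ``Algebraic-geometric codes from vector bundles and their decoding,'' arXiv:0803.1096.
\bibitem{Serre} J.-P. Serre, \emph{Local Fields}. Springer, 1979.
\bibitem{St06} H. Stichtenoth, ``Transitive and self-dual codes attaining the Tsfasman--Vl\u{a}du\c{t}--Zink bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, pp.~2218--2224, 2006.
\bibitem{St09} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed. Springer, 2009.
\bibitem{TB} I. Tamo and A. Barg, ``A family of optimal locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, pp.~4661--4676, 2014.
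\bibitem{TVZ} M. A. Tsfasman, S. G. Vl\u{a}du\c{t}, and T. Zink, ``Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound,'' \emph{Math. Nachr.}, vol.~109, pp.~21--28, 1982.
\bibitem{Xing} C. Xing, ``Algebraic-geometry codes with asymptotic parameters better than the Gilbert--Varshamov and the Tsfasman--Vl\u{a}du\c{t}--Zink bounds,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, pp.~347--352, 2001.
\end{thebibliography}
\end{document}
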